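\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\simQ}{\sim_{\Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
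\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}

\title[Canonical bundle formula in characteristic $p$]{On the canonical bundle formula for fibrations of arbitrary relative dimension in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a canonical bundle formula in characteristic $p>0$ for fibrations $f\colon (X,\Delta)\to S$ of any relative dimension, separable or not, with no condition on the geometric fibers. If $K_X+\Delta\simQ f^*D$ and the generic fiber is log canonical, then, up to an arbitrarily small ample divisor, $D$ dominates a convex combination of canonical divisors of purely inseparable covers of $S$. Under a klt condition, which holds for instance when $X$ is smooth and $\Delta=0$, the divisor $K_S$ itself occurs with positive weight. We also prove a subadjunction theorem for log canonical centers of any codimension. Neither resolution of singularities nor the minimal model program is assumed.
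\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a fibration of projective varieties and let $(X,\Delta)$ be a pair with $K_X+\Delta\simQ f^*D$. Over $\mathbb C$, Hodge theory shows that $D$ is at least as positive as $K_S$ whenever the generic fiber is log canonical. This is the core of the canonical bundle formula (\cite{FM00,Amb05}), and it is the reason behind Kawamata's subadjunction theorem (\cite{Kaw98}).

In characteristic $p>0$ this comparison fails already for quasi-elliptic surfaces, because a regular generic fiber can be geometrically non-normal, or even non-reduced. It can be restored by assumptions on the fibers. This was done for fibrations of curves with good geometric fibers in \cite{CZ15,CTX15}, and under $F$-purity or $F$-splitting conditions in \cite{Pat14,DS17,Eji17}. Benozzo \cite{Ben23} treated fibrations over curves with log canonical general fibers, assuming the minimal model program and log resolutions. Witaszek found that one can instead keep the bad fibers and change the formula.

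\begin{thm}[{\cite[Theorem 3.4]{Wit21}}]
Suppose that $(X,\Delta)$ is log canonical and that the generic fiber of $f$ is a smooth curve. Then $\tau^*D\simQ t\tau^*K_S+(1-t)(K_T+\Delta_T)$ for some finite purely inseparable $\tau\colon T\to S$, some $t\in[0,1]$ and some $\Delta_T\ge0$.
\end{thm}

Chen, Wang and Zhang \cite{CWZ23} obtained a similar formula, with two covers, for all separable fibrations of relative dimension one. They treated inseparable ones when $S$ has maximal Albanese dimension. Both papers depend on the classification of curves of arithmetic genus at most one. The purpose of this paper is to prove a formula of this kind with no restriction on the relative dimension, on the separability of $f$, or on $S$.

By a \emph{cover} of $S$ we always mean a finite purely inseparable morphism $T\to S$ with $T$ normal. Pullback identifies the $\Q$-divisors on $S$ with those on $T$, so we regard $K_T$ as a $\Q$-divisor on $S$. We call a pair $(Y,B)$ \emph{stably klt} if, for each effective Cartier divisor $G$, the pair $(Y,B+\epsilon G)$ is lc for some $\epsilon>0$. Strongly $F$-regular pairs are stably klt. So are klt pairs admitting a log resolution, hence all klt pairs of dimension at most three (\cite{CP19}).

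\begin{thm}[see Section \ref{sec:cbf}]\label{thm:main}
Let $f\colon X\to S$ be a fibration of normal projective varieties over an algebraically closed field of characteristic $p>0$. Let $\Delta$ be an effective $\Q$-divisor and $M$ a nef $\Q$-Cartier $\Q$-divisor on $X$, and let $D$ be a $\Q$-divisor on $S$. Assume that
\begin{enumerate}[\rm(C1)]
\item the generic fiber $(X_{K(S)},\Delta_{K(S)})$ is lc; and
\item $K_X+\Delta+M\simQ f^*D$ over a big open subset of the regular locus of $S$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(1)]
\item For every ample $\Q$-divisor $H$ on $S$ there are covers $T_1,\dots,T_r$ of $S$, rational numbers $a_i\ge0$ with $\sum a_i=1$, and an effective $\Q$-divisor $\Delta_S$ such that
\[ D+H\simQ \sum a_iK_{T_i}+\Delta_S. \]
\item If the generic fiber is stably klt, then there are $t>0$, covers $T_1,\dots,T_r$ of $S$, and real numbers $a_i\ge0$ with $t+\sum a_i=1$ such that
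\[ D-tK_S-\sum a_iK_{T_i} \]
is pseudo-effective. The number $t$ and a bound for the heights of the $T_i$ depend only on the generic fiber.
\end{enumerate}
\end{thm}

\begin{rmk}
The remainder in (2) is pseudo-effective, whereas the formulas of \cite{Wit21,CWZ23} have an effective remainder. We do not prove effectivity in higher relative dimension. The covers cannot be omitted, and (2) fails for lc generic fibers; see Example \ref{ex}. Taking $D=0$, the theorem applies to any fibration from a pair with $-(K_X+\Delta)$ nef and lc generic fiber.
\end{rmk}

Subadjunction in characteristic $p$ was obtained for centers of $F$-purity by Schwede \cite{Sch09}, and for curves on threefolds with $p>5$ by Das and Hacon \cite{DH16}. Our method gives a version for all log canonical centers.

\begin{thm}[see Subsection \ref{sec:subadj}]\label{thm:subadj}
Let $X$ be a normal projective variety and $\Delta$ an effective $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. Let $S$ be the normalization of an lc center of $(X,\Delta)$, and let $H$ be an ample $\Q$-divisor on $S$. Then
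\[ (K_X+\Delta)|_S+H\simQ\sum a_iK_{T_i}+\Delta_S \]
for finitely many covers $T_i$ of $S$, rational numbers $a_i\ge 0$ with $\sum a_i=1$, and some $\Delta_S\ge0$.
\end{thm}

Over two large classes of bases the covers disappear from the formula. Subadditivity of Kodaira dimension fails in characteristic $p$, but Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ21} expect it to hold over non-uniruled bases. The second statement below is a numerical form of this for log Calabi--Yau fibrations.

\begin{cor}[see Subsection \ref{sec:bases}]\label{cor:bases}
Keep the assumptions of Theorem \ref{thm:main}.
\begin{enumerate}[\rm(1)]
\item If $S$ is globally $F$-split, for example $S=\mathbb P^s$, then $D-K_S$ is pseudo-effective.
\item If $S$ is not uniruled and the generic fiber is stably klt, then $D-tK_S$ is pseudo-effective for some $t>0$. In particular, $D$ is big if $K_S$ is big.
\end{enumerate}
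\end{cor}

We prove these results by testing against one movable class $\alpha$ on $S$ at a time. In Section \ref{sec:frob} we show that $\inf_T\alpha(K_T)$ is exactly the asymptotic change of minimal slopes under Frobenius direct images. In Section \ref{sec:height} we use the slopes of the sheaves $f_*\cO_X(P)$ to construct a real valuation $v$ on the generic fiber, and the Cartier operator then gives
\[ \alpha(D)\ge\inf_T\alpha(K_T)+A(v), \]
where $A(v)$ is the log discrepancy. This valuation replaces the inseparable multisections of \cite{Wit21,CWZ23}. It need not be divisorial, so in Section \ref{sec:val} we prove that $A(v)\ge0$ without using a resolution.

Several ingredients come from earlier work. The absolute Frobenius trace was used to handle singular geometric fibers in \cite{Zha19,EP23}. Base change along a positive sheaf of differentials, which is how we obtain $t>0$, is an idea of \cite[Section 7]{CWZ23}. The multiplicativity of slope filtrations on section rings is due to H. Chen \cite{Che10}. Further sources are indicated where they are used.

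\subsection*{Conventions}
\begin{itemize}
\item We work over an algebraically closed field $k$ of characteristic $p>0$. We write $F$ for the absolute Frobenius and $q=p^e$. Differentials are taken over $k$.
\item A \emph{fibration} is a projective morphism of normal varieties with $f_*\cO_X=\cO_S$. Divisors are Weil divisors. An open subset is \emph{big} if its complement has codimension at least two.
\item $S$ denotes a normal projective variety of dimension $s$ with function field $K$. We assume $s>0$, since the theorems are empty otherwise.
\item A cover $T\to S$ has \emph{height} at most $e$ if $K(T)^q\subseteq K$. In that case $qK_T$ is an integral divisor on $S$.
\item An $\R$-divisor $P$ is \emph{pseudo-effective} if $P+H$ is $\R$-linearly equivalent to an effective divisor for every ample $\Q$-divisor $H$.
\item An \emph{lc center} is the center of a divisor of log discrepancy zero, at whose generic point the pair is lc.
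\end{itemize}

\section{Preliminaries}

\subsection{Degrees}
A \emph{degree} on $S$ is a homomorphism $\alpha\colon\Cl(S)\to\R$ which is nonnegative on effective divisors. We extend it linearly to $\R$-divisors.

\begin{lem}\label{lem:dual}
Let $\Lambda$ be a nonempty set of $\Q$-divisors on $S$, and let $D$ be a $\Q$-divisor with $\alpha(D)\ge\inf_{P\in\Lambda}\alpha(P)$ for every degree $\alpha$. Let $H$ be an ample $\Q$-divisor.
\begin{enumerate}[\rm(1)]
\item $D+H$ is $\Q$-linearly equivalent to the sum of an effective divisor and a rational convex combination of elements of $\Lambda$.
\item Suppose that, for some integer $m>0$ and all $P\in\Lambda$, the divisor $mP$ is integral and $P+mH$ is pseudo-effective. Then $D$ is the sum of a pseudo-effective divisor and a convex combination of finitely many elements of $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Take an alteration $\pi\colon\tilde S\to S$ with $\tilde S$ smooth and projective (\cite{dJ96}). Let $N$ be the quotient of $\Cl(S)_\R$ by the pushforwards of numerically trivial divisors. It is a quotient of $N^1(\tilde S)_\R$ by a rational subspace. Let $\Eff\subseteq N$ be the closure of the effective cone. Since $\pi^*H$ is big, every divisor with class close to $[H]$ is linearly equivalent, over $\Q$ or $\R$ respectively, to an effective one. In particular, $\Eff$ consists of the pseudo-effective classes.

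By the separation theorem, $[D]$ lies in the closure of $\operatorname{conv}(\Lambda)+\Eff$. So $[D]$ is a limit of classes $[P_j+E_j]$, with $P_j$ a rational convex combination and $E_j$ an effective $\Q$-divisor. The class of $D+H-P_j-E_j$ tends to $[H]$, which proves (1).

For (2) we may assume that $H$ is very ample. Let $Z\subset S$ be a prime divisor of degree $d=Z\cdot H^{s-1}$. Choose a prime divisor $\tilde Z$ with $\pi_*\tilde Z=bZ$ and $1\le b\le\deg\pi$. As $Z$ lies in a member of $|dH|$, the divisor $\tilde Z$ lies in a member of $|d\pi^*H|$. It follows that the integral classes lie in a lattice of $N$, and that subsets of $\Eff$ of bounded degree are bounded.

After translating by a multiple of $H$, we may assume $\Lambda\subseteq\Eff$. By Carath\'eodory's theorem, $[D]=\lim_j\bigl(\sum_{i=0}^{\dim N}a_{ij}[P_{ij}]+[E_j]\bigr)$ with $P_{ij}\in\Lambda$. Passing to a subsequence, all the $a_{ij}$ and all the summands converge. If $\lim_ja_{ij}>0$, then $[P_{ij}]$ converges in a lattice and is eventually constant. The limits of the other summands lie in $\Eff$.
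\end{proof}

\subsection{Slopes}
Fix a degree $\alpha$. To compute slopes, we consider coherent sheaves on covers of $S$ modulo torsion and over big open subsets, and we identify a sheaf with its pullbacks to higher covers. Saturated subsheaves of $\cE$ then correspond to subspaces of its generic fiber over the perfect closure of $K$. Set
\[ \mu(\cE)=\frac{\alpha(\det\cE)}{\rank\cE},\qquad \mu^+(\cE)=\sup_{0\ne\cE'\subseteq\cE}\mu(\cE'),\qquad \mu^-(\cE)=-\mu^+(\cE^\vee), \]
where $\cE'$ runs over subsheaves on all covers. These are the invariants $L_{\max}$ and $L_{\min}$ of \cite{Lan04}. They are finite, because $\cE$ embeds in a sum of copies of a line bundle, and $\mu^\pm(F^*\cE)=p\mu^\pm(\cE)$.

The usual construction of the Harder--Narasimhan filtration (see \cite[Section 4]{JLR26a}) uses only boundedness and additivity of degrees. It therefore applies over the perfect closure, where its graded pieces are strongly semistable. Consequently:
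\begin{itemize}
\item $\mu^-$ does not decrease under generically surjective maps;
\item $\mu^-$ of an extension is at least the minimum of $\mu^-$ of its two terms;
\item $\Hom(\cE,\cF)=0$ if $\mu^-(\cE)>\mu^+(\cF)$.
\end{itemize}

\begin{prop}[Ramanan--Ramanathan]\label{prop:tensor}
We have $\mu^\pm(\cE\otimes\cF)=\mu^\pm(\cE)+\mu^\pm(\cF)$.
\end{prop}
\begin{proof}
This is proved in \cite{RR84}, and for nef curve classes in \cite[Section 5]{JLR26a}. We recall why the proof works for any degree. We may assume that $\cE$ and $\cF$ are strongly semistable. Let $\mathcal W\subseteq\cE\otimes\cF$ have rank $r$. If its Pl\"ucker point is unstable, its Kempf flag is rational over the perfect closure. The semi-invariant provided by \cite[Proposition 1.12]{RR84} then gives a nonzero map
\[ (\det\mathcal W)^{m}\to\bigotimes_i\det(\cE_i/\cE_{i-1})^{a_i}\otimes\bigotimes_j\det(\cF_j/\cF_{j-1})^{b_j}. \]
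Here $\cE_\bullet$ and $\cF_\bullet$ are increasing flags, the sequences $(a_i)$ and $(b_j)$ are nonincreasing, and each has sum $mr>0$ when weighted by the ranks. If the Pl\"ucker point is semistable, an invariant gives such a map with trivial flags. No polarization enters this construction. By semistability, the target has $\alpha$-degree at most $mr(\mu(\cE)+\mu(\cF))$.
\end{proof}

\subsection{Covers of height one}\label{sec:ekedahl}
Let $Y$ be a normal variety. Call a saturated subsheaf $\cN\subseteq\Omega_Y$ \emph{exact} if its generic fiber has a basis $dy_1,\dots,dy_r$. The associated cover $\pi\colon Y'\to Y$ is the normalization of $Y$ in $K(Y)(y_1^{1/p},\dots,y_r^{1/p})$. Over a big open subset there is an exact sequence of vector bundles (\cite[Corollary 3.4]{Eke87})
\[ 0\to F^*\Omega_{Y'/Y}\to\pi^*\Omega_Y\to\Omega_{Y'}\to\Omega_{Y'/Y}\to0. \]
The first map sends $F^*d(y_i^{1/p})$ to $dy_i$, so $F^*\Omega_{Y'/Y}\cong\pi^*\cN$. Complete the $y_i$ to a $p$-basis $(y,z)$, and let $\Gamma$ be the divisor of $dy=dy_1\wedge\dots\wedge dy_r$ as a rational section of $\det\cN$. Taking determinants gives an equality of $\Q$-divisors
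\begin{equation}\label{eq:ek}
\dv(dy\wedge dz)-\dv(dy^{1/p}\wedge dz)=\bigl(1-\tfrac1p\bigr)\Gamma.
\end{equation}
In particular, $K_Y-K_{Y'}\simQ(1-\frac1p)\det\cN$.

\section{The behavior of slopes under Frobenius direct images}\label{sec:frob}

Fix a degree $\alpha$ on $S$, and define
\[ \gamma=\liminf_{e\to\infty}\ \inf_{\cE}\Bigl(\mu^-(F^e_*\cE)-\frac{\mu^-(\cE)}{p^e}\Bigr), \]
where $\cE$ runs over the nonzero torsion-free coherent sheaves on $S$. In this section we compute $\gamma$. Put $c=(p-1)/(sp^s)$, which does not depend on $\alpha$.

\begin{thm}\label{thm:gamma}
We have $\gamma=\inf_T\alpha(K_T)\in\R$, where $T$ runs over the covers of $S$. Moreover:
\begin{enumerate}[\rm(1)]
\item for every $e\ge0$ there is a cover $T$ of height at most $e$ with
\[ \alpha(K_T)-\gamma\le(1-c)^e(\alpha(K_S)-\gamma); \]
\item if $\alpha(K_S)>\gamma$, there is a nonzero exact subsheaf $\cN\subseteq\Omega_S$ with
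\[ \bigl(1-\tfrac1p\bigr)\mu^-(\cN)\ge c\,(\alpha(K_S)-\gamma). \]
\end{enumerate}
\end{thm}

For a cover $T$ set $\nu(T)=\max\{0,\mu^+(\Omega_T)\}$. The next lemma is a quantitative form of arguments going back to Miyaoka and Ekedahl. The foliation in its second case also appears in \cite[Section 3]{JLR26b}.

\begin{lem}\label{lem:step}
If $\nu(T)>0$, there is a nonzero exact subsheaf $\cN\subseteq\Omega_T$, defined on $T$, with $\mu^-(\cN)\ge p^{1-s}\nu(T)$.
\end{lem}
\begin{proof}
Let $\nu_1>\dots>\nu_l$ be the Harder--Narasimhan slopes of $\Omega_T$ over the perfect closure, and put $\nu_{l+1}=-\infty$. Let $j$ be the first index with $\nu_{j+1}<\nu_j/p$. Then $\nu_j\ge p^{1-s}\nu_1>0$. Let $\cP$ be the $j$th step of the filtration and $\cQ=\Omega_T/\cP$.

Case (1): $\cP$ is defined on $T$. Since $2\nu_{j+1}<\nu_j$ and $p\nu_{j+1}<\nu_j$, we have $\Hom(\cP,\bigwedge^2\cQ)=\Hom(\cP,F^*\cQ)=0$. So the annihilator of $\cP$ is closed under brackets and $p$th powers. Hence $\cP$ is exact, and we take $\cN=\cP$.

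Case (2): $\cP$ is not defined on $T$. In a suitable basis of $\Omega_{K(T)}$, it is the graph of a matrix $(b_{mn})$ over the perfect closure. Let $e\ge1$ be minimal such that all $a_{mn}=b_{mn}^{p^e}$ lie in $K(T)$. Then $F^{e*}\cP$ is defined on $T$, and some $da_{mn}$ is nonzero. The canonical connection on $F^{e*}\Omega_T$ induces an $\cO_T$-linear map
\[ F^{e*}\cP\otimes(F^{e*}\cQ)^\vee\to\Omega_T, \]
whose image is generically spanned by the $da_{mn}$. The saturation $\cN$ of the image is exact, and $\mu^-(\cN)\ge p^e(\nu_j-\nu_{j+1})\ge\nu_j$.
\end{proof}

\begin{lem}\label{lem:push}
Let $\sigma\colon T'\to T$ be a morphism of covers of $S$.
\begin{enumerate}[\rm(1)]
\item There is a constant $C$ with $\mu^-(\sigma_*\cE)\ge\mu^-(\cE)-C$ for all $\cE$ on $T'$. If $\mu^-(\Omega_{T'/T})\ge0$, we can take $C=0$.
\item For $\cE$ on $T$ we have $\mu^-(F^e_*\cE)\ge\frac1q\mu^-(\cE)+(1-\frac1q)\bigl(\alpha(K_T)-s\nu(T)\bigr)$.
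\end{enumerate}
\end{lem}
\begin{proof}
The ideal $I$ of the diagonal in $T'\times_TT'$ is nilpotent. Its powers filter $\sigma^*\sigma_*\cE$ with graded pieces $\cE\otimes I^l/I^{l+1}$, which are quotients of $\cE\otimes\Omega_{T'/T}^{\otimes l}$. So (1) follows from Proposition \ref{prop:tensor}.

For the Frobenius morphism, $\bigoplus I^l/I^{l+1}$ is the truncated symmetric algebra of $\Omega_T$ (see \cite{Sun08}). Its top piece is $\omega_T^{p-1}$, in degree $s(p-1)$. Contraction with vector fields shows that $I^l/I^{l+1}$ is a quotient of $\omega_T^{p-1}\otimes(\Omega_T^\vee)^{\otimes(s(p-1)-l)}$. Thus
\[ p\,\mu^-(F_*\cE)\ge\mu^-(\cE)+(p-1)\bigl(\alpha(K_T)-s\nu(T)\bigr), \]
and (2) follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Let $\tau\colon T\to S$ be any cover and let $\cE=\tau_*\omega_T$. The Cartier operator $F^e_*\cE\to\cE$ and the map $\tau^*\cE\to\omega_T$ are generically surjective. Hence $\mu^-(F^e_*\cE)\le\alpha(K_T)$ for all $e$, and $\gamma\le\alpha(K_T)$.

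Define a tower of covers as follows. Put $T_0=S$. If $\nu(T_i)=0$, put $T_{i+1}=T_i$. Otherwise let $T_{i+1}\to T_i$ be associated with the subsheaf of Lemma \ref{lem:step}. By Subsection \ref{sec:ekedahl}, we have $\mu^-(\Omega_{T_{i+1}/T_i})\ge0$ at each nontrivial step, and
\begin{equation}\label{eq:gain}
\alpha(K_{T_{i+1}})\le\alpha(K_{T_i})-cs\,\nu(T_i).
\end{equation}
Fix $i$ and write $\tau\colon T_i\to S$. We can factor $F_S^i=\tau\circ\sigma$, so that $F_S^e=\tau\circ F_{T_i}^{e-i}\circ\sigma$ for $e\ge i$. Apply Lemma \ref{lem:push} to $\sigma$, to $F_{T_i}^{e-i}$, and to each step of $\tau$. This gives
\[ \mu^-(F^e_*\cE)\ge\frac{\mu^-(\cE)}{q}+\alpha(K_{T_i})-s\nu(T_i)-\frac{C_i}{q}, \]
with $C_i$ independent of $e$ and $\cE$. Therefore $\gamma$ is finite and
\begin{equation}\label{eq:gap}
\alpha(K_{T_i})-\gamma\le s\nu(T_i).
\end{equation}
By \eqref{eq:gain} and \eqref{eq:gap}, $\alpha(K_{T_{i+1}})-\gamma\le(1-c)(\alpha(K_{T_i})-\gamma)$. This proves (1) and the formula for $\gamma$. Statement (2) follows from Lemma \ref{lem:step} and \eqref{eq:gap} with $i=0$.
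\end{proof}

\section{Log discrepancies of real valuations}\label{sec:val}

Let $L/K$ be a finitely generated field extension, and let $n$ be the transcendence degree of $L$ over $k$. A \emph{valuation} means a real valuation of $L$ which is trivial on $K$; the trivial valuation is allowed. A \emph{form} is a nonzero element of $\Omega^n_L$. It is \emph{logarithmic} if it equals $\dlog x_1\wedge\dots\wedge\dlog x_n$ for a $p$-basis $x$.

\subsection{The value of a form}
Write the Cartier operator as $g\omega\mapsto\phi_\omega(g)\omega$. For a valuation $v$, define $v(\omega)\in\R\cup\{+\infty\}$ by
\begin{equation}\label{eq:vomega}
\bigl(1-\tfrac1q\bigr)v(\omega)=\sup\bigl\{\tfrac1qv(g)-v(\phi_\omega^eg) : g\in L,\ \phi^e_\omega g\ne0\bigr\}.
\end{equation}
This is the definition of Canton \cite{Can20}, which extends an observation of Cascini, Musta\c t\u a and Schwede.

The value does not depend on $e\ge1$. Indeed, the expression in braces is unchanged when $g$ is multiplied by a $q$th power, so $\phi_\omega^eg$ can be prescribed freely. Hence the suprema $N_e$ satisfy $N_{e+1}=N_e/p+N_1$. We will use three properties.
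\begin{enumerate}[(V1)]
\item $v(g\omega)=v(g)+v(\omega)$, because $\phi_{g\omega}(a)=\phi_\omega(ag)/g$.
\item If $\omega$ is logarithmic, then $v(\omega)\ge0$, because $\phi_\omega(1)=1$. Using local coordinates, it follows that $v(\omega)\ge\ord_E\omega+1$ for any form $\omega$ when $v=\ord_E$.
\item Every $L^q$-linear map $\Phi\colon L\to L$ is a finite sum $g\mapsto\sum a_j\phi^e_\omega(b_jg)^q$. Consequently $v(\Phi g)\ge v(g)-(q-1)v(\omega)+\min_jv(a_jb_j)$.
\end{enumerate}

\subsection{Approximation by divisorial valuations}
Canton compared \eqref{eq:vomega} with the usual log discrepancy assuming log resolutions. The following result removes this assumption for our purposes. The idea is that $v$ is surrounded by a polydisc of almost the right volume, and that this polydisc can be moved.

\begin{prop}\label{prop:approx}
Let $v(\omega)<\infty$, let $\cA\subset L^*$ be finite and let $\epsilon>0$. There is a valuation $v'$, either trivial or a multiple of a divisorial valuation, such that $v'(\omega)<v(\omega)+\epsilon$ and $|v'(g)-v(g)|<\epsilon$ for all $g\in\cA$.
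\end{prop}
\begin{proof}
Fix $\eta>0$ with $2np\eta<\epsilon$.

\smallskip
Step 1. \emph{There is a $p$-basis $x$ such that each $g=\sum_{I\in[0,p-1]^n}a_I^px^I$ satisfies $v(a_I^px^I)\ge v(g)-\eta$ for all $I$.}

Put $\eta'=\eta/(np)$. Let $L^p\subseteq L'\subsetneq L$ be a subfield and take $z\in L\setminus L'$. Apply (V3) to a map killing $L'$ and sending $z$ to $1$. We see that $v(z-a)$ is bounded above for $a\in L'$. After translating $z$, we may assume $v(z-a)\le v(z)+\eta'$ for all $a\in L'$, hence for all $a$ in the completion $\widehat{L'}$.

Now let $a$ be algebraic of degree less than $p$ over $\widehat{L'}$. Since $z$ is purely inseparable over $L'$, all conjugates $a'$ of $a$ have the same value $v(z-a')$. Their mean $\bar a$ lies in $\widehat{L'}$, so $v(z-a)\le v(z-\bar a)\le v(z)+\eta'$. Thus $v(z-a)\le\min\{v(z),v(a)\}+\eta'$. Factoring into linear factors and using Gauss's lemma, we get
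\[ v\Bigl(\sum_{i<p}b_iz^i\Bigr)\le\min_iv(b_iz^i)+p\eta'\qquad(b_i\in L'). \]
Starting from $L'=L^p$ and adjoining $n$ such elements successively gives $x$.

\smallskip
Step 2. \emph{Taylor expansions.}

Let $g\mapsto\hat g=\sum_\beta(\partial^\beta g)Z^\beta$ be the homomorphism $L\to L[[Z_1,\dots,Z_n]]$ with $\hat x_i=x_i+Z_i$, where the $\partial^\beta$ are the Hasse derivatives. Iterating Step 1, each term of the expansion $g=\sum_{I\in[0,q-1]^n}a_I^qx^I$ has value at least $v(g)-q\eta$. If all $\beta_i<q$, then $x^\beta\partial^\beta$ is $L^q$-linear and multiplies each $x^I$ by an integer. For $\beta\ne0$ we can choose such a $q$ with $q\le p|\beta|$. Setting $\rho_i=v(x_i)+2p\eta$, we obtain
\begin{equation}\label{eq:taylor}
v(\partial^\beta g)+\beta\cdot\rho\ge v(g)+p\eta|\beta|.
\end{equation}
Write $v_\rho(\sum a_\beta Z^\beta)=\inf(v(a_\beta)+\beta\cdot\rho)$. By \eqref{eq:taylor}, for $g\ne0$ we have $v_\rho(\hat g-g)>v(g)$, and the truncations of $\hat g$ converge to $\hat g$ with respect to $v_\rho$.

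\smallskip
Step 3. \emph{Reduction to finitely many inequalities.}

Enlarge $\cA$ so that it contains the $x_i$, the function $\omega/dx$, generators $y_j$ of $K/k$, and generators of $L/k$. For $g\in\cA$ choose a polynomial $\Psi$ over $k$ with $\Psi(x,g)=0\ne\Psi_Y(x,g)$, where $Y$ is the last variable. For a truncation $G$ of $\hat g$, write
\[ \Psi(x+Z,G+Y)=\Psi_Y(x,g)\sum_jc_jY^j,\qquad c_j\in L[Z]. \]
The polynomials $c_0$ and $c_1-1$ have no constant term. As $G\to\hat g$, all the $c_j$ converge, $c_0$ tends to $0$, and $c_1$ tends to $\hat b/b$ with $b=\Psi_Y(x,g)$. So we can choose first $\lambda>v(g)$ and then $G$ such that
\begin{equation}\label{eq:newton}
\begin{gathered}
v_\rho(G-g)>v(g),\qquad v_\rho(c_0)>\lambda,\qquad v_\rho(c_1-1)>0,\\
v_\rho(c_j)+(j-1)\lambda>0\quad(j\ge2).
\end{gathered}
\end{equation}
These strict inequalities involve only $\rho$ and the values of $v$ on a finite set $\cA'\supseteq\cA$. Enlarging $\cA'$, we may assume that $k[\cA'^{\pm1}]$ is \'etale over $k[x]$. Then its localization $R=K[\cA'^{\pm1}]$ is stable under all $\partial^\beta$.

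\smallskip
Step 4. \emph{Construction of $v'$.}

Let $\mathbb K$ be an algebraic closure of $K(\varpi)$, with an extension of the $\varpi$-adic valuation. The point $(v(a))_{a\in\cA'}$ lies in the tropicalization of $\Spec R\subseteq\mathbb G_{m,K}^{\cA'}$. By the fundamental theorem of tropical geometry (\cite[Theorems 3.2.3 and 3.2.4]{MS15}), the valuations of $\mathbb K$-points are dense in this set. So there is a $K$-homomorphism $\xi\colon R\to\mathbb K$ such that $u=\ord_\varpi\circ\,\xi$ is as close to $v$ on $\cA'$ as we wish. Choose $\rho'\in\Q^n$ close to $\rho$. Then $\lambda>u(g)$ and \eqref{eq:newton} hold with $(u,\rho')$ in place of $(v,\rho)$.

The series $\hat g-G$ is the $Z$-adic limit of the iteration
\[ Y\mapsto-c_0-(c_1-1)Y-\sum_{j\ge2}c_jY^j \]
started at $0$, and every iterate has $u_{\rho'}\ge\lambda$. Hence $u_{\rho'}(\hat g-g)>u(g)$ for $g\in\cA$. The homomorphism $k[\cA]\to\mathbb K[[Z]]$, $g\mapsto\xi(\hat g)$, is injective on $k[x]$. It is therefore injective, since $k[\cA]$ is a domain algebraic over $k[x]$. Its image consists of series bounded for the Gauss valuation with weights $\rho'$, and this valuation is multiplicative on such series. Let $v'$ be the induced valuation of $L$.

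We have $v'=u$ on $\cA$. Each $y_j$ maps to $y_j$ plus a series of positive value, so $v'$ is trivial on $K$. The image of $L$ is algebraic over $K_1(Z)$, where $K_1$ is a finite extension of $K(\varpi)$ containing $\xi(R)$. The residue field of the Gauss valuation on $K_1(Z)$ has transcendence degree over $k$ one less than that of $K_1(Z)$. Hence the residue field of $v'$ has transcendence degree at least $n-1$, and $v'$ is trivial or a multiple of a divisorial valuation.

Finally, $\widehat{\partial^\beta g}=\partial_Z^\beta\hat g$ gives $v'(\partial^\beta g)\ge v'(g)-\beta\cdot\rho'$ for $g\in k[\cA]$. For $\beta=(p-1,\dots,p-1)$ we have $\partial^\beta g=\phi_{dx}(g)^p$, and the inequality extends to $L$ by $L^p$-linearity. Thus $v'(dx)\le\sum\rho_i'$. On the other hand, (V1) and (V2) give $v(dx)\ge\sum v(x_i)=\sum\rho_i-2np\eta$. As $\omega/dx\in\cA$, the proposition follows.
\end{proof}

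\subsection{Log discrepancies on the generic fiber}
Let $X\to S$ be a surjective morphism of normal projective varieties with $K(X)=L$. Every valuation has a center on $X_K$. If $P$ is $\Q$-Cartier on $X_K$, define $v(P)$ by evaluating a local equation at that center. If $K_X+\Delta$ is $\Q$-Cartier on $X_K$, put
\[ A(v)=v(\omega)-v(\dv\omega+\Delta). \]
By (V1) this does not depend on $\omega$.

\begin{cor}\label{cor:lc}
If $(X_K,\Delta_K)$ is lc, where $\Delta$ need not be effective, then $A(v)\ge0$ for every valuation $v$.
\end{cor}
\begin{proof}
This holds for trivial and divisorial valuations by (V2). Write a multiple of $\dv\omega+\Delta$ on $X_K$ as a difference of very ample divisors. For such a divisor $P$ we have $v(P)=-\min v(g_i)$, where $(g_i)$ is a basis of $H^0(X_K,P)$. Now apply Proposition \ref{prop:approx} to these bases.
\end{proof}

\begin{lem}\label{lem:izumi}
Assume that $K$ is algebraically closed in $L$ and that $(X_K,\Delta_K)$ is stably klt. Let $V\subseteq\Omega_L^n$ be a finite-dimensional $K$-subspace. There is $C\ge0$ such that
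\[ v(\dv\theta+\Delta)\le C\,A(v) \]
for all $0\ne\theta\in V$ and all valuations $v$ with $A(v)<\infty$.
\end{lem}
\begin{proof}
Apply Corollary \ref{cor:lc} to $\Delta+\epsilon G$. We get $|v(P)|=O(A(v))$, uniformly in $v$, for each fixed $\Q$-Cartier divisor $P$ on $X_K$. The same bound follows for each fixed function and each fixed form.

Next we claim that $\bigcap_eKL^{p^e}=K$. Let $L_1$ be the separable closure in $L$ of the field generated over $K$ by a transcendence basis. Then $L^q\subseteq L_1$ for large $q$, and $L_1/K$ is a regular extension. So the intersection lies in $L_1\cap\bigcap_e(\overline KL_1)^{p^e}=L_1\cap\overline K=K$.

Let $g_1\omega,\dots,g_m\omega$ be a basis of $V$. The spaces of linear relations among the $g_i$ over $KL^{p^e}$ have constant dimension for large $e$. Their reduced echelon bases then coincide, so they have entries in $K$. Hence the $g_i$ are linearly independent over $KL^q$ for some $q$. Choose $KL^q$-linear maps $\Phi_i\colon L\to L$ with $\Phi_i(g_j)=\delta_{ij}$. If $0\ne g\omega\in V$, then $\Phi_i(g)\in K^*$ for some $i$. By (V3), $0=v(\Phi_ig)\ge v(g)-O(A(v))$, with a constant independent of $g$. Adding $v(\dv\omega+\Delta)$ proves the lemma.
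\end{proof}

\section{The valuation associated with a degree}\label{sec:height}

\subsection{Notation and statement}
Fix a degree $\alpha$ on $S$ and let $\gamma$ be as in Section \ref{sec:frob}. Let $X$ be a normal projective variety. We treat two situations together.
\begin{enumerate}
\item[(F)] There is a surjective morphism $f\colon X\to S$. We put $O=L=K(X)$.
\item[(C)] $S$ is the normalization of the center $W$ of an exceptional prime divisor $E$ over $X$. We let $O\subset K(X)$ be the valuation ring of $E$ and $L\supseteq K$ its residue field.
\end{enumerate}
Write $g\mapsto\bar g$ for the map $O\to L$. In case (C), a rational top form $\omega$ on $X$ is \emph{admissible} if it has a simple pole along $E$, and $\bar\omega$ denotes its residue. In case (F), every form is admissible and $\bar\omega=\omega$.

For a divisor $P$ on $X$ we define an $\cO_S$-submodule $\cG(P)$ of the constant sheaf $L$. In case (F), it is $f_*\cO_X(P)$. In case (C), the residues of those sections of $\cO_X(P)$ which lie in $O$ form an $\cO_W$-module, and $\cG(P)$ is its largest $\cO_S$-submodule. Set
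\[ \chi_0(P)=\sup\{\mu^-(\cV):\cV\subseteq\cG(P)\text{ coherent},\ 1\in\cV\otimes K\},\qquad\sup\emptyset=-\infty. \]

\begin{thm}\label{thm:height}
There are a linear map $h\colon\Div(X)_\Q\to\R$ and a valuation $v$ of $L/K$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $h(P)\ge0$ if $P\ge0$, and $h(P)\ge\chi_0(P)$ for every integral divisor $P$.
\item $h(\dv g)=v(\bar g)$ for $g\in O^*$.
\item In case {\rm(F)}, $h(P)=\alpha(N)$ if $P=f^*N$ over a big regular open subset of $S$. In case {\rm(C)}, $h(P)=\alpha(P|_S)$ if $P$ is Cartier and its support does not contain $W$.
\item $h(\dv\omega)\ge\gamma+v(\bar\omega)$ for every admissible form $\omega$.
\item In case {\rm(F)}, $h(\dv\omega')\ge\gamma$ for every logarithmic form $\omega'$ on a cover of $X$.
\end{enumerate}
\end{thm}

\subsection{Properties of the sheaves $\cG(P)$}
Choose $x_1,\dots,x_n\in O^*$ lifting a $p$-basis of $L$. In case (C), choose also a uniformizer $x_0$. Let $\omega_0=\bigwedge_i\dlog x_i$, $K_X=\dv\omega_0$ and $\phi=\phi_{\omega_0}$. The $x_i$ form a $p$-basis of $O$, and $\phi(\sum a_I^px^I)=a_0$. Hence $\phi$ preserves $O$ and induces $\bar\phi=\phi_{\bar\omega_0}$ on $L$. The following hold.
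\begin{enumerate}[(G1)]
\item $\cG(P)$ increases with $P$, and $\cG(P)\cG(Q)\subseteq\cG(P+Q)$. For $g\in O^*$ we have $\cG(P+\dv g)=\bar g^{-1}\cG(P)$. The sheaf $\cG(0)$ contains a nonzero ideal $\mathfrak c\subseteq\cO_S$.
\item $\bar\phi^e\cG(K_X+qP)\subseteq\cG(K_X+P)$.
\item If $Q$ is effective and Cartier, then $\mu^+(\cG(mQ))\le C(m+1)$ for some $C$ and all $m\ge0$.
\end{enumerate}
Here (G1) is immediate, with $\mathfrak c$ the conductor in case (C). Property (G2) holds because the Cartier operator preserves regular forms.

For (G3), note that $\cG(mQ)$ lies in the direct image of $\cO_Y(mQ')$, for a normal projective model $Y\to S$ of $L$ and a Cartier divisor $Q'$. In case (C), we get $Q'$ on a model of $X$ containing $E$: remove $E$ from the pullback of $Q$, enlarge the rest to a Cartier divisor not containing $E$, and restrict. We may assume that there is a generically finite surjection $\pi\colon Y\to S\times\mathbb P^{n-s}$ over $S$. For a sufficiently ample line bundle $\mathcal L=\cO_S(H)\boxtimes\cO(l)$, there are injections $\cO_Y(Q')\to\pi^*\mathcal L$ and $\pi_*\cO_Y\to\mathcal L^{\oplus r}$. So $\cG(mQ)$ embeds in a sum of copies of $\cO_S((m+1)H)$.

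By (G1) and Proposition \ref{prop:tensor}, $\chi_0$ is superadditive. We may therefore define
\[ \chi(P)=\lim_{e\to\infty}p^{-e}\chi_0(p^eP),\qquad P\in\mathcal D:=\Div(X)[1/p]. \]
This function is superadditive, $\chi(pP)=p\chi(P)$, and $\chi\ge\chi_0$. By (G1) and (G3), we have $\chi(0)=0$, and $0\le\chi(P)<\infty$ for $P\ge0$. Moreover,
\begin{equation}\label{eq:const}
\chi(\dv g)\ge0\quad\text{if }g\in O^*\text{ and }\bar g\in K,
\end{equation}
since $\cG(q\dv g)$ contains $\bar g^{-q}\mathfrak c$. Fix a divisor $B\ge0$ with $K_X+B\ge0$.

\begin{lem}\label{lem:ineq}
The function $\psi=\chi$ satisfies
\begin{align}
\psi(P+\dv(g+g'))&\ge\min\{\psi(P+\dv g),\psi(P+\dv g')\},\label{eq:ultra}\\
\psi(K_X+P+\dv\phi^eg)&\ge\tfrac1q\psi(qP-B+\dv g)+\gamma,\label{eq:cartier}
\end{align}
for all $P\in\Div(X)$ and $e\ge1$, whenever the functions that occur lie in $O^*$.
\end{lem}
\begin{proof}
By (G1), $\chi_0(P+\dv g)$ is the supremum of $\mu^-(\cV)$ over the subsheaves $\cV\subseteq\cG(P)$ whose generic fiber contains $\bar g$. Taking sums of subsheaves and using $(g+g')^q=g^q+g'^q$ gives \eqref{eq:ultra}.

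Let $\lambda<\chi(qP-B+\dv g)$. For every large $q'=p^{e'}$ there is a subsheaf
\[ \cV\subseteq\cG(q'(qP-B))\subseteq\cG(K_X+qq'P) \]
with $\bar g^{q'}\in\cV\otimes K$ and $\mu^-(\cV)\ge q'\lambda$. By (G2), $\bar\phi^{e+e'}\cV$ is a subsheaf of $\cG(K_X+P)$. It is a quotient of $F_*^{e+e'}\cV$. Since $\bar\phi(1)=1$, its generic fiber contains $\bar\phi^{e+e'}(\bar g^{q'})=\bar\phi^e\bar g$. Hence
\[ \chi_0(K_X+P+\dv\phi^eg)\ge\mu^-(F_*^{e+e'}\cV)\ge\lambda/q+\gamma-o(1) \]
as $e'\to\infty$. This proves \eqref{eq:cartier}.
\end{proof}

In case (F), let $X'\to X$ be a cover of height at most $e$. It has the same group $\mathcal D$, and taking $q$th powers shows that $\chi_0^X(P)\le\chi_0^{X'}(P)\le\chi_0^X(qP)/q$. So $X'$ defines the same function $\chi$. Thus $\chi$ also satisfies \eqref{eq:cartier} for each logarithmic form on each cover of $X$. In case (F), we include all these inequalities when we refer to \eqref{eq:cartier}.

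\subsection{Proof of Theorem \ref{thm:height}}
We make $\chi$ linear by the procedure used in non-Archimedean analysis to make a seminorm multiplicative (\cite[\S1.3.2]{BGR84}). The point is that it preserves \eqref{eq:cartier}.

Let $\Sigma$ be the set of functions $\psi\colon\mathcal D\to[-\infty,+\infty]$ such that
\begin{itemize}
\item $\psi\ge\chi$, $\psi(0)=0$ and $\psi(pP)=p\psi(P)$;
\item $\psi(P+Q)\ge\psi(P)+\psi(Q)$ whenever neither term on the right is $-\infty$;
\item \eqref{eq:ultra} and \eqref{eq:cartier} hold.
\end{itemize}
Every $\psi\in\Sigma$ is nondecreasing. By \eqref{eq:const}, $\psi(P+\dv g)=\psi(P)$ if $\bar g=1$.

Suppose that $\psi(Q)$ is finite. Then $\psi(mQ)=m\psi(Q)$ for all $m\ge0$, as one sees by comparing with $\psi(p^eQ)$ for $p^e>m$. The nondecreasing limit
\[ \psi_Q(P)=\lim_{m\to\infty}\bigl(\psi(P+mQ)-m\psi(Q)\bigr) \]
defines a function $\psi_Q\ge\psi$ with $\psi_Q(-Q)=-\psi(Q)$. It belongs to $\Sigma$. For instance, to check \eqref{eq:cartier}, replace $P$ by $P+mQ$ with $m$ divisible enough and subtract $m\psi(Q)$ from both sides. The supremum of a chain in $\Sigma$ also belongs to $\Sigma$.

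Choose an \'etale $k[\bar x_1^{\pm1},\dots,\bar x_n^{\pm1}]$-algebra $R$ with fraction field $L$, and lift finitely many $k$-algebra generators of $R$ to $O^*$. Let $Q_0$ be an effective ample Cartier divisor whose support contains those of $K_X$, $B$, the $\dv x_i$, and the divisors of these lifts. By Zorn's lemma, $\Sigma$ has a maximal element $h\ge\chi_{Q_0}$. Maximality gives $h=h_Q$, hence
\begin{equation}\label{eq:odd}
h(-Q)=-h(Q)\quad\text{whenever $h(Q)$ is finite.}
\end{equation}

We claim that $h$ is finite everywhere. Since $h(-Q_0)\ge-\chi(Q_0)$, we have $h(\pm P)>-\infty$ for every $P$ supported on $Q_0$. So $h$ is finite on such divisors.

Let $g\in O^*$. The regular domain $R$ is strongly $F$-regular, and $\bar\phi^e$ generates $\Hom_R(F^e_*R,R)$. After clearing the denominator of $\bar g$, we therefore find $e\ge1$ and $\bar u\in R$ with $\bar\phi^e(\bar u\bar g)=1$. Lift $\bar u$ to $u\in O^*$ with poles only along $Q_0$. Apply \eqref{eq:cartier} to $ug$ and $P=mQ_0$, where $qP-B+\dv u\ge0$. We get
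\[ h(K_X+mQ_0)\ge h(\dv g)/q+\gamma, \]
so $h(\dv g)<\infty$.

Any effective $P\in\mathcal D$ satisfies $P\le\dv g+mQ_0$ for some $g$ and $m$. In case (C) we can arrange $g\in O^*$ by multiplying by a power of $x_0$ and increasing $m$. Thus $0\le h(P)<\infty$. By \eqref{eq:odd} and superadditivity, $h$ is now finite and additive on $\mathcal D$. Extend it $\Q$-linearly.

Property (1) holds since $h\ge\chi$. Put $v(\bar g)=h(\dv g)$. By \eqref{eq:const} and \eqref{eq:ultra}, this is a well-defined valuation, trivial on $K$, which gives (2). In (3) we may assume that $P$ and $N$ are integral, where $N=P|_S$ in case (C). Then $\cG(\pm qP)$ contains $\mathfrak c\,\cO_S(\pm qN)$ in codimension one. Hence $h(\pm P)\ge\pm\alpha(N)$, which proves (3).

Finally, for the linear function $h$ the inequality \eqref{eq:cartier} reads
\[ \tfrac1qv(\bar g)-v(\bar\phi^e\bar g)\le h(K_X)-\gamma+\tfrac1qh(B). \]
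Take the supremum over $g$ and let $e\to\infty$. By \eqref{eq:vomega} we obtain (4) for $\omega_0$, and by (V1) for all admissible forms. The same inequality on a cover of $X$, with $g=1$, gives (5). \qed

\section{Canonical bundle formula}\label{sec:cbf}

We first prove the formula for a single degree.

\begin{thm}\label{thm:degree}
Under the assumptions of Theorem \ref{thm:main}, we have $\alpha(D)\ge\gamma$ for every degree $\alpha$ on $S$. If the generic fiber is stably klt, there is $\delta\in(0,1)$, depending only on the generic fiber, such that for every $\alpha$
\[ \alpha(D)-\gamma\ge\delta\,(\alpha(K_S)-\gamma). \]
\end{thm}
\begin{proof}
Take $h$ and $v$ from Theorem \ref{thm:height}, case (F). For a $\Q$-Cartier divisor $P$, the number $h(P)-v(P)$ depends only on the $\Q$-linear equivalence class of $P$. It is nonnegative if $P$ is ample, because we may choose an effective representative missing the center of $v$. By linearity it is nonnegative if $P$ is nef. Thus $h(M)\ge v(M)$.

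For any form $\omega$, condition (C2) gives $m(\dv\omega+\Delta+M)=\dv g+P$ with $m>0$, where $P=f^*(mD)$ over a big open subset of $S$. Apply $h$ and $v$ to this equality and subtract. Since $h(\Delta)\ge0$, we obtain
\begin{equation}\label{eq:key}
\alpha(D)\ge h(\dv\omega)-v(\dv\omega+\Delta).
\end{equation}
By Theorem \ref{thm:height} (4) and Corollary \ref{cor:lc},
\begin{equation}\label{eq:first}
\alpha(D)-\gamma\ge A(v)\ge0.
\end{equation}

Now assume that the generic fiber is stably klt. Fix a $p$-basis $z_1,\dots,z_n$ of $L=K(X)$. Let $V\subseteq\Omega^n_L$ be the $K$-span of all
\[ dy_1\wedge\dots\wedge dy_r\wedge\dlog z_{j_1}\wedge\dots\wedge\dlog z_{j_{n-r}},\qquad 0\le r\le s,\quad y_i\in K. \]
It is finite-dimensional. Let $C$ be the constant of Lemma \ref{lem:izumi} for $V$; it does not depend on $\alpha$.

We may assume $\alpha(K_S)>\gamma$. Let $\cN\subseteq\Omega_S$ be given by Theorem \ref{thm:gamma} (2), and let $\cN_X\subseteq\Omega_X$ be the saturation of the image of $f^*\cN$. Choose $y_1,\dots,y_r\in K$ such that the $dy_i$ lie in $\cN\otimes K$ and form a basis of $\cN_X\otimes L$. We have $r\ge1$, even if $f$ is inseparable. Indeed, $K$ is algebraically closed in $L$, so an element of $K\setminus K^p$ is not a $p$th power in $L$.

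Let $\Gamma$ be the divisor of $dy_1\wedge\dots\wedge dy_r$ as a rational section of $\det\cN_X$. Over a big open subset of $S$, pullback of forms gives a map $\bigwedge^r\cN\to f_*\cO_X(\Gamma)$ whose image generically contains $1$. Therefore
\[ h(\Gamma)\ge\chi_0(\Gamma)\ge r\mu^-(\cN)\ge\mu^-(\cN). \]
Complete $y$ to a $p$-basis $(y,z_J)$ of $L$ using some of the $z_j$. Put
\[ \theta=\dlog y\wedge\dlog z_J\in V,\qquad\theta'=\dlog y^{1/p}\wedge\dlog z_J. \]
Then $\theta'$ is a logarithmic form on the cover of $X$ associated with $\cN_X$. Since $h(\dv y_i)=v(y_i)=0$, formula \eqref{eq:ek} and Theorem \ref{thm:height} (5) give
\[ h(\dv\theta)=h(\dv\theta')+\bigl(1-\tfrac1p\bigr)h(\Gamma)\ge\gamma+c\,(\alpha(K_S)-\gamma). \]
Apply \eqref{eq:key} to $\theta$ and use Lemma \ref{lem:izumi}:
\begin{equation}\label{eq:second}
\alpha(D)-\gamma\ge c\,(\alpha(K_S)-\gamma)-C\,A(v).
\end{equation}
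Adding $C$ times the first inequality of \eqref{eq:first} to \eqref{eq:second} proves the theorem with $\delta=c/(1+C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:gamma} and \ref{thm:degree}, we have $\alpha(D)\ge\inf_T\alpha(K_T)$ for every degree $\alpha$. So (1) follows from Lemma \ref{lem:dual} (1).

For (2), choose a rational number $0<t\le\delta/2$ and an integer $e$ with $(1-c)^e\le t$. For each $\alpha$, Theorem \ref{thm:gamma} (1) provides a cover $T$ of height at most $e$ with
\[ \alpha\bigl(tK_S+(1-t)K_T\bigr)-\gamma\le2t\,(\alpha(K_S)-\gamma)\le\alpha(D)-\gamma. \]
Let $\Lambda$ be the set of divisors $tK_S+(1-t)K_T$, where $\tau\colon T\to S$ has height at most $e$. Their denominators are bounded. The trace $F^e_*\omega_S\to\tau_*\omega_T$ is generically surjective. Hence, if $H$ is ample and $(F^e_*\omega_S)(H)$ is globally generated, then $K_T+H$ is $\Q$-linearly equivalent to an effective divisor for all these $T$. Lemma \ref{lem:dual} (2) now gives (2).
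\end{proof}

\begin{examp}\label{ex}
Let $p=2$ and let $\tau\colon T\to S$ be a cover of degree two. Over a big open subset of $S$, the variety $T$ embeds as a divisor $\Delta$ in the $\mathbb P^1$-bundle $\mathbb P(\tau_*\cO_T)$. Let $X\to S$ be a normal projective compactification. The generic fiber is lc, and by adjunction (C2) holds with $M=0$ and $D=K_T$.

Take for $T$ an abelian surface, and for $S$ its quotient by the foliation tangent to a general pencil in a sufficiently ample linear system $|G|$. Then $D\simQ0$, while $\tau^*K_S\sim2G$ is ample. Every cover of $S$ is finite over an abelian surface, so it has pseudo-effective canonical divisor by Lemma \ref{lem:uniruled} below. Thus $D-K_S$ is not pseudo-effective, and the conclusion of Theorem \ref{thm:main} (2) fails for every $t>0$.
\end{examp}

\section{Subadjunction and fibrations over special bases}

\subsection{Proof of Theorem \ref{thm:subadj}}\label{sec:subadj}
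Let $W$ be the lc center and put $D=(K_X+\Delta)|_S$. If $W$ is a divisor, the theorem follows from the usual adjunction formula (\cite[Proposition 4.5]{Kol13}). Otherwise, choose a divisor $E$ over $X$ with center $W$ and log discrepancy zero. We are then in case (C) of Section \ref{sec:height}.

Let $\omega$ be an admissible form. Choose $m>0$ with $m(\dv\omega+\Delta)$ Cartier, and let $g$ be its local equation at the generic point of $W$. As $E$ has log discrepancy zero, $g\in O^*$. The Cartier divisor $m(\dv\omega+\Delta)-\dv g$ does not contain $W$ in its support, and it restricts to $mD$ up to $\Q$-linear equivalence. Given a degree $\alpha$, Theorem \ref{thm:height} therefore yields
\begin{equation}\label{eq:sub}
\alpha(D)=h(\dv\omega)+h(\Delta)-\tfrac1mv(\bar g)\ge\gamma+v(\bar\omega)-\tfrac1mv(\bar g).
\end{equation}

We claim that $\ord_G\bar\omega-\frac1m\ord_G\bar g\ge-1$ for every divisorial valuation $G$ of $L$ trivial on $K$. Choose a normal model of $X$ containing $E$ such that $G$ is a divisor on the normalization of $E$. Localize at the codimension two point under $G$, which lies over the generic point of $W$, and take a log resolution of this excellent surface. At the point $G$, the curve $E$ meets at most one other component of the crepant boundary, and does so transversally. Let $b\le1$ be its coefficient, with $b=0$ if there is none. Computing the residue in local coordinates gives $\ord_G\bar\omega-\frac1m\ord_G\bar g=-b$, which proves the claim.

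The claim says that, on a normal projective model of $L$ over $S$, the divisor $\frac1m\dv\bar g-\dv\bar\omega$ defines a pair with lc generic fiber. Corollary \ref{cor:lc} gives $v(\bar\omega)\ge\frac1mv(\bar g)$. By \eqref{eq:sub}, $\alpha(D)\ge\gamma=\inf_T\alpha(K_T)$, and Lemma \ref{lem:dual} (1) concludes the proof. \qed

\subsection{Proof of Corollary \ref{cor:bases}}\label{sec:bases}
The following lemma is well known for smooth varieties. Covers are usually singular, so we give a proof for normal varieties, using N\'eron's smoothening (cf.\ \cite[Chapter 3]{BLR90}).

\begin{lem}\label{lem:uniruled}
If a normal projective variety $T$ is not uniruled, then $K_T$ is pseudo-effective.
\end{lem}
\begin{proof}
We may assume that $k$ is uncountable. Let $s=\dim T$. Take a normal projective birational model $T'\to T$ on which the pullback of $\Omega_T$ modulo torsion is a vector bundle $\cQ$, and on which the $s$th Fitting ideal of $\Omega_T$ becomes an invertible ideal $\cO(-J)$. The Cartier divisor $P=\det\cQ+sJ$ pushes forward to $K_T$.

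Suppose that $K_T$ is not pseudo-effective. Then neither is $P$. By the duality between pseudo-effective divisors and movable curves (\cite[Theorem 2.22]{FL17}), $T'$ has a covering family of curves on which $P$ is negative. Let $C$ be the normalization of a general member and $\sigma\colon C\to T$ the induced map. After composing with Frobenius, we may assume $-P\cdot C>s\,g(C)$.

View $\sigma$ as a section of $T\times C\to C$. Near a point of $C$ with uniformizer $\varpi$, embed $T\times C$ in an affine space over $C$, with coordinates $z_1,\dots,z_N$ vanishing on the section. After a linear change of coordinates, its ideal contains elements
\[ \varpi^{d_j}z_j+(\text{terms of degree at least two in }z),\qquad1\le j\le N-s, \]
where $d=\sum d_j$ is the multiplicity of $J|_C$ at this point. Substitute $z=\varpi^dz'$ and divide by $\varpi^{d+d_j}$. These elements become $z_j'$ plus higher terms. Making this affine modification at each point of $J|_C$, we obtain $\mathcal T\to T\times C$ which is smooth over $C$ along the lifted section. The conormal bundle of this section is $\cQ(J)|_C$, of degree $P\cdot C$.

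Hence the section deforms, keeping a chosen point fixed, in a family of dimension at least $-P\cdot C-s\,g(C)>0$. By bend and break (\cite[II.5]{Kol96}), a rational curve passes through the image of that point in $T$. So $T$ is uniruled.
\end{proof}

We can now prove the corollary. If $S$ is globally F-split, then $\cO_S\to\tau_*\cO_T$ splits for every cover $\tau\colon T\to S$. By duality, $K_T-\tau^*K_S$ is linearly equivalent to an effective divisor (\cite[Lemma 3.1]{JLR26b}). So Corollary \ref{cor:bases} (1) follows from Theorem \ref{thm:main} (1).

If $S$ is not uniruled, then none of its covers is uniruled, and every $K_T$ is pseudo-effective by Lemma \ref{lem:uniruled}. So Corollary \ref{cor:bases} (2) follows from Theorem \ref{thm:main} (2). \qed

\end{document}
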